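\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ch}{\mathrm{ch}}
\DeclareMathOperator*{\Res}{Res}
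\newcommand{\sect}[1]{\bigskip\begin{center}{\bf #1}\end{center}\nopagebreak\medskip}
\newenvironment{stat}[1]{\par\medskip{\bf #1}\ \itshape}{\par\medskip}

\begin{document}
\title[The base scheme of the iterated Verschiebung]{On the base scheme of the iterated Verschiebung for rank-$2$ vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider any smooth projective curve of genus $g\geq 2$ in any characteristic $p>0$. Pull-back under the Frobenius map of degree $q=p^n$ is a rational map between moduli spaces of semistable rank-$2$ bundles with trivial determinant. We prove the following about its base scheme $\cB$.
\begin{enumerate}
\item $\cB$ is Cohen--Macaulay of pure dimension $2g-4$. It is a local complete intersection if and only if $g=2$ and $n=1$.
\item The Hilbert polynomial of $\cB$ is given by a closed formula depending only on $g$ and $q$. For $n=1$ the formula and the Cohen--Macaulay property extend to all closed Frobenius strata.
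\item For $g=2$ the scheme $\cB\subset\PP^3$ has length $\frac23q(q^2-1)$, and we find all its graded Betti numbers.
\end{enumerate}
\end{abstract}
\maketitle

\sect{Introduction}

We work over an algebraically closed field $k$ of characteristic $p>0$, and $X$ is a smooth projective curve of genus $g\geq2$. Fix $n\geq1$, put $q=p^n$, and let $F:X\to X_n$ be the $n$-fold relative Frobenius map. We write $\cM_X$ for the moduli space of semistable rank-$2$ bundles on $X$ with trivial determinant, and $\cL$ for its ample determinant line bundle. The iterated Verschiebung
$$V^n:\cM_{X_n}\dashrightarrow\cM_X,\qquad [E]\mapsto[F^*E],$$
pulls $|\cL|$ back to a subsystem of $|\cL^q|$, whose base scheme we call $\cB$. Lange and Pauly \cite[Theorem 2]{LP} proved that if $g=2$, $n=1$, $p>2$ and $X$ is ordinary, then $\cB$ is a local complete intersection of length $\frac23p(p^2-1)$. In this paper all four hypotheses are removed.

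Let $\fM_X$ be the stack of rank-$2$ bundles with trivialized determinant. For $d\geq1$ let $\fU_d\subset\fM_X$ be the reduced closed substack of bundles having a line subbundle of degree at least $d$. Its scheme-theoretic inverse image under $E\mapsto F^*E$ defines a closed subscheme $\cB_d\subset\cM_{X_n}$, the $d$-th closed Frobenius stratum (see \S2).

\begin{stat}{Theorem 1}
We have $\cB=\cB_1$ as schemes. Assume that $d=1$, or that $n=1$ and $1\leq d\leq g-1$. Then $\cB_d$ is non-empty and Cohen--Macaulay of pure dimension $2g-2-2d$. It is a local complete intersection outside $\cB_{d+1}$, and it is not Gorenstein at any point of $\cB_{d+1}$. In particular $\cB$ is a local complete intersection if and only if $g=2$ and $n=1$.
\end{stat}

The role of the length is now played by the Hilbert polynomial.

\begin{stat}{Theorem 2}
Let $d$ and $n$ be as in Theorem 1, let $t$ be an integer and put $\kappa=t+2$. Then $\chi(\cB_d,\cL^t)$ equals
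\begin{equation}\label{main}
-2\Res_{x=0}\Res_{y=0}\left(\frac\kappa2+\Big(q-\frac\kappa2\Big)\frac{\sin x}{\sin(x+2y)}\right)^{g}
\frac{\cot(qx+\kappa y)}{\sin x\,\sin^{2d-1}(x+y)\,\sin^{2g-1-2d}y},
\end{equation}
where the residue in $y$ is taken first.
\end{stat}

Expanding the residue gives, for example, the

\begin{stat}{Corollary}
If $g=2$, then $\cB$ has length $\frac23q(q^2-1)$. If $g=3$, then $\cB$ is a surface with
$$\chi(\cB,\cL^t)=\tfrac2{45}\,q(q^2-1)\big(15q\kappa^2-(42q^2-18)\kappa+31q^3-19q\big).$$
\end{stat}

In genus $2$, where $\cM_{X_n}\cong\PP^3$, Lange and Pauly asked about the configuration formed by the base points \cite[\S8]{LP}. We determine its Betti numbers, and hence its Hilbert function.

\begin{stat}{Theorem 3}
Let $g=2$, let $S$ be the homogeneous coordinate ring of $\PP^3$ and let $I\subset S$ be the saturated ideal of $\cB$. For all $X$, $p$ and $n$ the minimal free resolution of $I$ has the form
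$$0\to S(-2q)^{3q-3}\to S(1-2q)^{4q}\to S(-q)^4\oplus S(2-2q)^{q}\to I\to0 .$$
\end{stat}

The idea behind Theorems 1 and 2 is to study $\fU_d$ before pulling it back. In the extension spaces considered by Bertram \cite{Be}, this stack becomes the cone over a secant variety of $X$. We resolve the ideals of these cones by a construction that works in every characteristic. It follows that $\fU_d$ is Cohen--Macaulay, that theta functions generate the ideal of $\fU_1$, and that the class of $\cO_{\fU_d}$ is a combination of classes of smooth Quot stacks. A dimension estimate shows that the Cohen--Macaulay property and the class survive pull-back. The Hilbert polynomial is then computed on the Hecke correspondence, which is also the parameter space used in \cite{LP}. Theorem 3 is obtained by restricting syzygies to the Kummer surface.

Some cases were known. For $n=1$ the smallest stratum $\cB_{g-1}$ is finite and corresponds to the dormant indigenous bundles of Mochizuki \cite{Mo}. There \eqref{main} reduces to the formula conjectured by Joshi and proved, for $p>2g-2$, by Wakabayashi \cite{Wa}. For $g=2$ and $n=1$ see also \cite{Os}, and \cite{LaP} for equations in small characteristic. Dimensions of strata for $n=1$ are studied in \cite{JRXY} when $p=2$, and in \cite{JP}. Recent work in higher genus \cite{KW,Zh} computes a different invariant, the degree of $V$ for a general curve. We have not found the Cohen--Macaulay property or the Hilbert polynomial in the literature when $\dim\cB_d>0$, nor the length when $n>1$, nor the general resolution of Theorem 3.

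In characteristic $0$ our auxiliary Proposition 1.3 is due to Ein, Niu and Park \cite{ENP1,ENP2}. Their argument takes direct summands under symmetric groups, so we give a different one. Computing the cohomology of one line bundle on a product of two symmetric products in two ways is a known device; see \cite[Proposition 3.4]{AP} and the references there.

\sect{\S 1 Secant varieties in arbitrary characteristic.}

Put $H=H^1(X,\cO_X)$ and $\omega=\omega_X$. For a line bundle $B$ on $X$, let $B^{[i]}$ be the bundle on the symmetric product $X^{(i)}$ with fibre $H^0(B|_D)$ at $D$. Let $N_B=\det B^{[i]}$, and let $T_B$ be the descent of $B^{\boxtimes i}$ to $X^{(i)}$. Recall that $N_{B\otimes B'}=N_B\otimes T_{B'}$ and that $N_\omega$ is the canonical bundle. The divisor $x+X^{(i-1)}$ is ample, its line bundle is $T_{\cO(x)}$, and $N_B$ restricts on it to $N_{B(-x)}$. We denote by $\Delta\subset X^{(i)}\times X^{(b)}$ the divisor of pairs with a common point. The restriction of $\cO(\Delta)$ to the fibre over $D$ of either projection is $T_{\cO(D)}$.

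\begin{stat}{Lemma 1.1}
\begin{enumerate}
\item[(a)] If $H^1(B)=0$, then $N_B$ has no higher cohomology and $H^0(X^{(i)},N_B)=\wedge^iH^0(B)$.
\item[(b)] If $H^0(B)=0$, then $T_B$ has cohomology only in degree $i$, and pull-back to $X^i$ identifies it with $\wedge^iH^1(B)\subset H^1(B)^{\otimes i}$.
\item[(c)] For $s\leq i$ the Abel--Jacobi map induces an isomorphism $\wedge^sH\cong H^s(X^{(i)},\cO)$.
\end{enumerate}
\end{stat}

\begin{proof}
(a) We use induction on $i$. For any $B$ there are maps $\wedge^iH^0(B)\to H^0(N_B)\hookrightarrow H^0(B)^{\otimes i}$ whose composite is antisymmetrization. So the first is injective, and it is bijective if $H^0(B)=0$. Consider the restriction sequence of $N_B$ to $x+X^{(i-1)}$, where $x$ is not a base point of $B$. By induction on $h^0(B)$ it gives $h^0(N_B)\leq\binom{h^0(B)}i$. Hence equality holds, and the sequence is exact on global sections. It follows that vanishing of higher cohomology passes from $N_B$ to $N_{B(-x)}$ as long as $H^1(B(-x))=0$. By Serre vanishing it holds for $B(lx)$ with $l\gg0$.

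(b) This is Serre dual to (a), since the trace map from $X^i$ is the wedge product.

(c) For $i\geq2g-1$ the Abel--Jacobi map is a projective bundle. We descend from $i$ to $i-1$ using $0\to T_{\cO(-x)}\to\cO\to\cO_{X^{(i-1)}}\to0$ and (b). The map $H^i(T_{\cO(-x)})\to H^i(\cO)$ is a surjection between spaces of dimension $\binom gi$, so restriction is bijective in degrees less than $i$.
\end{proof}

By base change, (a) and (b) also hold for families of line bundles.

Fix $m\geq0$ and a line bundle $A$ with
$$\deg A\geq 2g+2m,\qquad\text{so that}\qquad r:=h^0(A)\geq g+1+2m.$$
For $0\leq i\leq m$ let $M_i$ be the kernel of the surjection $H^0(A)\otimes\cO\to A^{[i]}$. It has rank $r-i$, determinant $N_A^{-1}$ and fibre $H^0(A(-D))$. For $b\geq1$ let $\cH_b$ be the bundle on $X^{(b)}$ with fibre $H^1(\cO(-D))$, and let $\cG_b=\cO^{[b]}/\cO$, a bundle of rank $b-1$. There is an exact sequence
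\begin{equation}\label{GH}
0\to\cG_b\to\cH_b\to H\otimes\cO\to0 .
\end{equation}

\begin{stat}{Lemma 1.2}
If $0\leq i\leq m$ and $j\geq\max(1,b-i-1)$, then $H^j(X^{(b)},N_A\otimes\wedge^i\cG_b)=0$.
\end{stat}

\begin{proof}
We may assume $i<b$. By induction on $i$ and the sequence $0\to\wedge^{i-1}\cG_b\to\wedge^i\cO^{[b]}\to\wedge^i\cG_b\to0$, it suffices to prove the same vanishing for $N_A\otimes\wedge^i\cO^{[b]}$.

Let $\sigma:X^{(i)}\times X^{(b-i)}\to X^{(b)}$ be addition. The natural map $\wedge^i\cO^{[b]}\to\sigma_*(N_\cO\boxtimes\cO)$ is an isomorphism. Indeed both sides are locally free of rank $\binom bi$. To see surjectivity at $D$, take $B=\cO(lx)$ with $x\notin D$ and $l\gg0$. Then $\wedge^iH^0(B)=H^0(N_B)$ surjects onto the sections of $N_B$ on the finite subscheme $\sigma^{-1}(D)\subset X^{(i)}$, and this map factors through $\wedge^iH^0(\cO_D)$.

We have $\sigma^*N_A=(N_A\boxtimes N_A)(-\Delta)$. Put $a=r-b$. Lemma 1.1 (a) gives
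$$H^j(X^{(b)},N_A\otimes\wedge^i\cO^{[b]})=H^j(X^{(i)},N_\cO\otimes N_A\otimes\wedge^{b-i}M_i)=H^j(X^{(i)},N_\cO\otimes\wedge^aM_i^*),$$
which is zero if $a<0$. Otherwise, as $M_i^*$ has fibre $H^1(\omega\otimes A^{-1}(D))$, Lemma 1.1 (b) identifies this group with
$$H^{j+a}\big(X^{(i)}\times X^{(a)},(N_\cO\boxtimes T_{\omega\otimes A^{-1}})(\Delta)\big).$$
Project to $X^{(a)}$. On the fibre over $D'$ the line bundle is $N_{\cO(D')}$. So its higher direct images are supported on the set of $D'$ contained in a canonical divisor, which has dimension at most $g-1$. The group therefore vanishes when $j+a>\max(a,i+g-1)$. This is enough, because $i+g-1-a\leq b-i-2$.
\end{proof}

Let $W$ be the affine space $H^0(A)^*$, with coordinate ring $R=\Sym\,H^0(A)$. For $0\leq i\leq m$ let
$$Y_i=\{(D,\epsilon)\in X^{(i)}\times W\ |\ \epsilon\text{ vanishes on }H^0(A(-D))\}.$$
This is a vector bundle of rank $i$ over $X^{(i)}$. Its image in $W$ is the cone over the variety of $i$-secant planes of $X$. Let $I_i\subset R$ be the prime ideal of this image.

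\begin{stat}{Proposition 1.3}
\begin{enumerate}
\item[(a)] For $0\leq s\leq m$ the natural map $\wedge^sH\otimes R\to H^s(Y_m,\cO)$ is surjective with kernel $\wedge^sH\otimes I_{m-s}$.
\item[(b)] The ring $R/I_m$ is Cohen--Macaulay of dimension $2m$.
\item[(c)] The ideal $I_m$ is minimally generated by $h^0(X^{(m+1)},N_A\otimes N_\cO)$ forms of degree $m+1$.
\end{enumerate}
\end{stat}

\begin{proof}
We build a double complex and show that it resolves $I_m$.

\emph{The rows.} Let $0\leq i\leq m$ and $b\geq1$. Pushing $(\cO\boxtimes N_A)(-\Delta)$ to the two factors of $X^{(i)}\times X^{(b)}$, we get from Lemma 1.1
$$H^s(X^{(i)},\wedge^bM_i)=H^{s-i}(X^{(b)},N_A\otimes\wedge^i\cH_b).$$
The left side is zero for $s>i$ and the right side for $s<i$. Let $P_{i,b}$ be the common value for $s=i$. The ideal sheaf $\cJ_i$ of $Y_i\subset X^{(i)}\times W$ has a Koszul resolution by the bundles $\wedge^bM_i$. Hence $H^*(\cJ_i)$ is the cohomology of a complex $C_i$ of free graded $R$-modules having $P_{i,b}\otimes R(-b)$ in degree $i+1-b$.

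\emph{The columns.} On $X^{(i-1)}\times X$ the pull-back of $M_i$ is contained in that of $M_{i-1}$. Pull-back followed by the K\"unneth projection gives maps $\partial:P_{i,b}\to P_{i-1,b}\otimes H$, which commute with the differentials of the rows. On the cohomology of the rows they induce the maps $H^s(\cJ_i)\to H^{s-1}(\cJ_{i-1})\otimes H$ defined in the same way.

Seen on $X^{(b)}$, the map $\partial$ comes from the comultiplication $\wedge^i\cH_b\to\wedge^{i-1}\cH_b\otimes\cH_b$ followed by $\cH_b\to H\otimes\cO$, by Lemma 1.1 (b). Now \eqref{GH} gives the exact Koszul complex
$$0\to\wedge^m\cG_b\to\wedge^m\cH_b\to\wedge^{m-1}\cH_b\otimes H\to\cdots\to\Sym^mH\otimes\cO\to0,$$
and we have just seen that the bundles $N_A\otimes\wedge^i\cH_b$ have no higher cohomology. So the spaces $P_{m-j,b}\otimes\Sym^jH$, $0\leq j\leq m$, form a complex which computes $H^*(N_A\otimes\wedge^m\cG_b)$.

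Let $K$ be the total complex having $P_{m-j,b}\otimes\Sym^jH\otimes R(-b)$ in degree $m+j+1-b$. The differentials of the rows vanish after tensoring with $k$, so
\begin{equation}\label{tor}
H^l(K\otimes_Rk)_b=H^{l+b-m-1}(X^{(b)},N_A\otimes\wedge^m\cG_b).
\end{equation}
This is zero for $b\leq m$. By Lemma 1.2 it is also zero for $l>0$, and for $l=0$ and $b>m+1$. By the graded Nakayama lemma, $H^l(K)=0$ for $l>0$.

\emph{The induction.} By Lemma 1.1 (c), statement (a) says that $H^s(\cJ_m)\to\wedge^sH\otimes R$ is an isomorphism onto $\wedge^sH\otimes I_{m-s}$ for $0\leq s\leq m$. This is clear for $s=0$. Assume (a) for all smaller values of $m$. The spectral sequence of $K$ has first terms $H^s(\cJ_{m-j})\otimes\Sym^jH$, in total degree $s+2j$. Its first page is the direct sum of $I_m$, in degree $0$, and of the complexes
$$H^w(\cJ_m)\to\wedge^{w-1}H\otimes H\otimes I_{m-w}\to\cdots\to\Sym^wH\otimes I_{m-w},\qquad 1\leq w\leq m.$$
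Each of these maps naturally to the exact Koszul complex $\wedge^{w-j}H\otimes\Sym^jH\otimes R$, $0\leq j\leq w$. Therefore it is exact in the positions $j\geq2$, and its cohomology in positions $0$ and $1$ is the kernel and the cokernel of the induced map
$$H^w(\cJ_m)\to\wedge^wH\otimes I_{m-w}.$$
Thus the spectral sequence degenerates at the second page. The kernel and the cokernel lie in total degrees $w$ and $w+1$, so they vanish. This proves (a), and shows that $K$ has no cohomology except $H^0(K)=I_m$.

Statement (c) now follows from \eqref{tor}, as $\wedge^m\cG_{m+1}=N_\cO$. Finally $P_{m-j,b}=0$ for $b>r-m+j$, so $K$ lives in degrees at least $2m+1-r$. Hence $R/I_m$ has projective dimension at most $r-2m$. Its dimension is at most $\dim Y_m=2m$, and (b) follows.
\end{proof}

Suppose now that $\deg A=2g+2m$. Write $A=B\otimes B'$ with $B$ and $B'$ non-special of degree $g+m$. Multiplication $H^0(B)\otimes H^0(B')\to H^0(A)$ is a square matrix of linear forms on $W$, of size $m+1$. Let $\delta_B$ be its determinant.

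\begin{stat}{Proposition 1.4}
If $\deg A=2g+2m$, the determinants $\delta_B$ generate $I_m$.
\end{stat}

\begin{proof}
Put $e=m+1$. At $(D,\epsilon)\in Y_m$ the matrix factors through $H^0(B|_D)$, so $\delta_B\in I_m$. By Proposition 1.3 (c) it suffices to show that the span of the $\delta_B$ has dimension at least $h^0(X^{(e)},N_A\otimes N_\cO)$.

The determinant of $B^{[e]}\otimes B'^{[e]}\to A^{[e]}$ is an injection of $N_B\otimes N_{B'}\cong N_A\otimes N_\cO$ into $\Sym^eA^{[e]}$. Its image is independent of $B$, since locally on $X^{(e)}$ the bundle $B$ is trivial along the universal divisor. The evaluation map $R_e\to H^0(\Sym^eA^{[e]})$ sends $\delta_B$ to the product of generators of $H^0(N_B)$ and $H^0(N_{B'})$. We must show that these products span $H^0(N_A\otimes N_\cO)$.

We use the following theorem of Pareschi and Popa \cite[Theorem 2.5]{PP}, valid in any characteristic. Let $\Theta$ be an ample line bundle on an abelian variety. Let $\cF$ be a coherent sheaf such that $\{\alpha\in\Pic^0\,|\,H^i(\cF\otimes\alpha)\neq0\}$ has codimension greater than $i$ for all $i>0$. Then the products $H^0(\cF\otimes\alpha)\cdot H^0(\Theta\otimes\alpha^{-1})$, for $\alpha$ in any dense open set, span $H^0(\cF\otimes\Theta)$.

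Let $u:X^{(e)}\to\Pic^e(X)$ be the Abel--Jacobi map. As $\deg B=\deg B'=g-1+e$, both $N_B$ and $N_{B'}$ are pull-backs of theta line bundles. We take $\cF=u_*N_B$ and $u^*\Theta=N_{B'}$. We have $R^iu_*\cO=0$ for $i>0$, by the Koszul complex of $X^{(e)}$ as an intersection of $l$ relative hyperplanes in the projective bundle $X^{(e+l)}$, $l\gg0$. So the groups $H^i(\cF\otimes\alpha)$ are the groups $H^i(X^{(e)},N_{B\otimes\xi})$ with $\xi\in\Pic^0(X)$. They vanish for $i>e$. For $i>0$ they vanish unless $B\otimes\xi$ is special, which happens in codimension at least $e+1$. The theorem applies.
\end{proof}

\sect{\S 2 The stack of unstable bundles.}

Let $\pi_d:\fP_d\to\fM_X$ be the relative Quot scheme of invertible subsheaves of degree $d\geq1$. It is proper with image $\fU_d$. The determinant bundle $\cL$ is defined on all of $\fM_X$. For $\xi\in\Pic^{g-1}(X)$ it has a section $\vartheta_\xi$, the determinant of $R\Gamma(E\otimes\xi)$.

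\begin{stat}{Proposition 2.1}
\begin{enumerate}
\item[(a)] The stack $\fP_d$ is smooth, and $R^s\pi_{d*}\cO\cong\wedge^sH\otimes\cO_{\fU_{d+s}}$ for all $s\geq0$.
\item[(b)] The stack $\fU_d$ is normal and Cohen--Macaulay of codimension $g-1+2d$, and $\pi_d$ is an isomorphism over $\fU_d\setminus\fU_{d+1}$. Moreover $\fU_d$ is not Gorenstein at any point of $\fU_{d+1}$.
\item[(c)] The scheme-theoretic base locus of $H^0(\fM_X,\cL)$ is $\fU_1$.
\end{enumerate}
\end{stat}

\begin{proof}
For $e\geq g$ let $\WW_e\to\Pic^e(X)$ be the vector bundle whose fibre over $Q$ is the space of extensions
$$0\to Q^{-1}\to E\to Q\to0 .$$
This fibre is $W=H^0(A)^*$ with $A=\omega\otimes Q^2$. The map $\WW_e\to\fM_X$ is smooth because $H^1(Q^2)=0$. Every bundle has line subbundles of arbitrarily negative degree, so these maps form an atlas.

A non-zero map $L\to E$ with $\deg L=d$ cannot factor through $Q^{-1}$, so it identifies $L$ with a subsheaf $Q(-D)$ of $Q$. Conversely $Q(-D)\subset Q$ lifts to $E$ if and only if the extension class vanishes on $H^0(A(-D))$, and the lift is unique. The same holds in families. So $\fP_d$ is empty over $\WW_e$ if $e<d$. Otherwise it is the family over $\Pic^e(X)$ of the varieties $Y_m$, where $m=e-d$. In particular it is smooth. Note that $\deg A=2g+2m+2(d-1)$, so \S1 applies.

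(a) The morphism $\fP_d\to\Pic^d(X)$ gives a map $\wedge^sH\otimes\cO\to R^s\pi_{d*}\cO$, which we examine on $\WW_e$. By Proposition 1.3 (a), constancy of Euler characteristics and induction on $m$, the Hilbert function of $R/I_m$ is independent of $Q$. By Grauert's theorem the graded pieces of $R^s\pi_{d*}\cO$ are then locally free over $\Pic^e(X)$ and commute with base change. Hence our map is surjective. For $s=0$ this shows that $\pi_{d*}\cO=\cO_{\fU_d}$, and that this sheaf is flat over $\Pic^e(X)$ with fibres $R/I_m$. For any $s$, the graded pieces of the kernel and of $\wedge^sH\otimes\cI_{\fU_{d+s}}$ are subbundles with the same fibres, so they coincide.

(b) The Cohen--Macaulay property and the codimension $r-2m=g-1+2d$ follow from flatness and Proposition 1.3 (b). Over $\fU_d\setminus\fU_{d+1}$ the fibres of $\pi_d$ are single points. The equality $\pi_{d*}\cO=\cO_{\fU_d}$ thus gives the isomorphism, as well as normality.

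Localize a chart of $\fU_d$ at the generic point of $\fU_{d+1}$. We get a normal local ring of dimension $2$, with a resolution whose $H^1(\cO)$ is a $g$-dimensional vector space over the residue field. By duality and Grauert--Riemenschneider vanishing in dimension $2$ \cite[\S2]{Li}, the Matlis dual of this space is a quotient of the canonical module. As $g\geq2$, that module is not cyclic. The non-Gorenstein locus is closed, so it contains $\fU_{d+1}$.

(c) For any line bundle $Q$, equivariance under the diagonal torus shows that a section of $\cL$ restricts on $\Ext^1(Q,Q^{-1})$ to a homogeneous polynomial of degree $\deg Q$. Taking $\deg Q<0$, we see that all sections vanish on $\fU_1$. On a fibre of $\WW_e$, the section $\vartheta_\xi$ is the determinant of the coboundary $H^0(Q\otimes\xi)\to H^1(Q^{-1}\otimes\xi)$, provided that $B=Q\otimes\xi$ and $B'=\omega\otimes Q\otimes\xi^{-1}$ are non-special. This determinant is $\delta_B$. By Proposition 1.4, flatness and Nakayama's lemma, the $\vartheta_\xi$ generate the ideal of $\fU_1$.
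\end{proof}

Let $\fV:\fM_{X_n}\to\fM_X$ be the morphism $E\mapsto F^*E$. A strictly semistable bundle is an extension of line bundles of degree $0$, so its pull-back is semistable. The semistable part of $\fV^{-1}(\fU_d)$ therefore lies in the stable locus, which is a $\mu_2$-gerbe over the smooth variety $\cM^s_{X_n}$. It descends to a projective subscheme of $\cM^s_{X_n}$, and this is the definition of $\cB_d$. Since $\fU_1$ has codimension at least $2$, we have $H^0(\cM_X,\cL)=H^0(\fM_X,\cL)$. Proposition 2.1 (c) now gives

\begin{stat}{Corollary 2.2}
The schemes $\cB$ and $\cB_1$ are equal.
\end{stat}

\sect{\S 3 Dimension of the Frobenius strata.}

We use cohomology with $\QQ_\ell$-coefficients, $\ell\neq p$, and ignore Tate twists. Let $f$ be the class of a point on the curve. For a family of rank-$2$ bundles over a base $Y$, write the K\"unneth decomposition
\begin{equation}\label{classes}
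\tfrac14c_1^2-c_2=\beta+\psi-\lambda f,\qquad\beta\in H^4(Y),\quad\psi\in H^1(X)\otimes H^3(Y),\quad\lambda\in H^2(Y).
\end{equation}
On $\fM_X$ we have $\lambda=c_1(\cL)$. The ring $H^*(\fM_X)$ is generated by $\lambda$, $\beta$ and the components of $\psi$. This is the Atiyah--Bott theorem, proved in all characteristics in \cite{HS}.

\begin{stat}{Lemma 3.1}
For every $n$ we have $\dim\cB_1\leq2g-4$.
\end{stat}

\begin{proof}
The closed substack $\fV^{-1}(\fU_1)$ contains no bundle $Q\oplus Q^{-1}$ with $\deg Q=0$. So it suffices to show, for any curve $X$, that an irreducible closed substack $\fZ\subset\fM_X$ of codimension $c\leq g$ contains such a bundle.

Write $[\fZ]=a\lambda^c$ modulo $\beta$ and the components of $\psi$. For the family $Q\oplus Q^{-1}$ over the Jacobian $JX$ we have $\beta=\psi=0$ and $\lambda=2\theta$, where $\theta$ is the theta class. Since $\theta^c\neq0$, this family meets $\fZ$ if $a\neq0$.

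Fix $E\in\fZ$. A non-zero element of $\mathfrak{pgl}_2$ does not preserve every line. So we can choose distinct points $x_1,\dots,x_s$ and lines $l_i\subset E_{x_i}$ such that no non-zero section of $\mathfrak{pgl}(E)\otimes\omega$ preserves all the $l_i$. Let $E\subset E'$ be the elementary modification with $\ker(E_{x_i}\to E'_{x_i})=l_i$. It lies in the stack $\fM'$ of bundles with determinant $\cO(\sum x_i)$.

The resulting map $\prod\PP(E_{x_i})\to\fM'$ is smooth at $(l_i)$. Indeed, suppose that an element of $H^1(\mathfrak{sl}(E'))^*=H^0(\mathfrak{pgl}(E')\otimes\omega)$ annihilates the image of the Kodaira--Spencer map. Then it preserves the image of $E_{x_i}$ in $E'_{x_i}$ for each $i$. It is thus a section of $\mathfrak{pgl}(E)\otimes\omega$ preserving each $l_i$, hence zero.

The stack of all such modifications is a $(\PP^1)^s$-bundle over both $\fM_X$ and $\fM'$, and we have shown that the preimage of $\fZ$ dominates $\fM'$. So it meets a general fibre $(\PP^1)^s$ over $\fM'$ in a non-empty subscheme of pure codimension $c$. Hence $[\fZ]$ is non-zero on this fibre. But the family on the fibre is the kernel of a surjection from a constant bundle to $\bigoplus\cO_{x_i}\boxtimes\cO_i(1)$, so it has $\beta=\psi=0$. Therefore $a\neq0$.
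\end{proof}

The next proof uses the finiteness of the Wronski map, an idea going back to \cite{EH}.

\begin{stat}{Lemma 3.2}
If $n=1$, then $\dim\cB_d\leq2g-2-2d$, and $\cB_d$ is empty for $d\geq g$.
\end{stat}

\begin{proof}
It suffices to treat $\cB_d\setminus\cB_{d+1}$ for each $d$. For $E$ in this set let $F^*E\to L$ be the quotient of degree $-d$. The adjoint map $E\to F_*L$ is injective. Otherwise its image would be a line bundle of non-negative degree whose pull-back maps non-trivially to $L$. Let $E'\subset F_*L$ be the saturation of $E$. Let $D$ be the divisor of $\det E\to\det E'$, and put $s=\deg D$.

The Wronskian $u\wedge v\mapsto u\,dv-v\,du$ defines a map $F^*(\wedge^2F_*L)\to L^2\otimes\omega$. At the generic point it kills no non-zero decomposable element of $\wedge^2F_*L$, because $d(v/u)=0$ implies $v/u\in k(X_1)$. So its restriction to $F^*\det E'$ vanishes on an effective divisor $D'$ of degree $2g-2-2d-ps$. In particular $d\leq g-1$.

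The pair $(D,D')$ determines $L^2$, so it leaves finitely many choices for $L$. Given $L$ and $D$, the Wronskian induces a linear projection of $\PP\Hom(\cO(D),\wedge^2F_*L)$. Its centre misses the closed set of generically decomposable elements, so it is finite on that set. Hence $(D,D')$ leaves finitely many choices for $E'$. The subsheaves $E\subset E'$ with divisor $D$ are dominated by a tower of $s$ $\PP^1$-bundles. Altogether the dimension is at most $s+(2g-2-2d-ps)+s\leq2g-2-2d$.
\end{proof}

\sect{\S 4 Riemann--Roch on the Hecke correspondence.}

In this section $n$ and $d$ are arbitrary positive integers. Restrict the derived pull-backs $L\fV^*\cO_{\fU_d}$ and $L\fV^*R\pi_{d*}\cO$ to the semistable locus. Their cohomology sheaves are supported on $\cB_d$ and descend to $\cM^s_{X_n}$, since $\mu_2$ acts trivially on them. Let $\chi_d$ and $\tilde\chi_d$ be their respective Euler characteristics after twisting by $\cL^t$. Both vanish for $d\gg0$. Proposition 2.1 (a) gives $\tilde\chi_d=\sum_s(-1)^s\binom gs\chi_{d+s}$, and so
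\begin{equation}\label{invert}
\chi_d=\sum_{j\geq0}\binom{g+j-1}{j}\tilde\chi_{d+j}.
\end{equation}

In the notation of \eqref{classes}, define $\gamma\in H^6(Y)$ by $\psi^2=-8\gamma f$. Since $F^*f=qf$, Frobenius pull-back of a family changes $(\lambda,\beta,\gamma)$ into $(q\lambda,\beta,q\gamma)$.

We compute universal expressions in $\lambda,\beta,\psi$ by giving the family the formal Chern roots $\pm(y+\delta f+\xi)$. Here $y$ has degree $2$, $\delta$ is an indeterminate, and $\xi$ is the class of a normalized Poincar\'e bundle, so $\xi^2=-2\theta f$. This amounts to the substitution
\begin{equation}\label{subst}
\lambda=2\theta-2\delta y,\qquad\beta=y^2,\qquad\psi=2y\xi,\qquad\gamma=y^2\theta,
\end{equation}
which is injective on the free graded algebra generated by $\lambda$, $\beta$ and the components of $\psi$.

Suppose a line bundle has class $w+bf+\zeta$, with $\zeta\in H^1\otimes H^1$ and $\zeta^2=-2\tau f$. Then $\ch(-R\Gamma)=e^w(g-1-b+\tau)$. So the multiplicative class attached to a series $G$ takes on $-R\Gamma$ the value
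\begin{equation}\label{mult}
G(w)^{g-1-b}\exp\big(\tau\,G'(w)/G(w)\big).
\end{equation}
Applying this to the roots $\pm2(y+\delta f+\xi)$ of the endomorphism bundle, we recover the well-known Todd class $e^{2\lambda}(\sqrt\beta/\sinh\sqrt\beta)^{2g-2}$ of $\cM^s_{X_n}$.

Fix $x_0\in X_n$. Let $\cN$ be the moduli space of stable rank-$2$ bundles on $X_n$ with determinant $\cO(x_0)$, and let $\cU$ be a universal bundle. Thaddeus' formula \cite{Th} for the intersection numbers of the Newstead classes $2\lambda$, $4\beta$, $-8\gamma$ reads, in residue form,
\begin{equation}\label{thad}
\int_\cN e^{u\lambda+v\gamma}\,\Phi(\beta)=(-1)^{g-1}\Res_{y=0}\frac{(2u+vy^2)^g\,\Phi(y^2)}{2(2y)^{2g-2}\sinh(uy)}
\end{equation}
for every power series $\Phi$. It holds in characteristic $p$ by lifting the curve and smooth proper base change.

On $Z=\PP(\cU_{x_0})$ we have the family $\cV=\ker(\cU\to\cO_{x_0}\boxtimes\cO_Z(1))$ of semistable bundles. It defines a map $\varphi:Z\to\cM_{X_n}$, which is a smooth $\PP^1$-fibration over $\cM^s_{X_n}$. The determinant of $\cV$ is a pull-back from $Z$. This suffices for our purposes, as $\fU_d$ and $\fP_d$ do not involve the trivialization of the determinant. Put $\eta=c_1(\cO_Z(1))-\frac12c_1(\cU_{x_0})$. On $Z$ the letters $\lambda,\beta,\gamma$ will refer to $\cV$, and we write $\langle\,\cdot\,\rangle=-\int_Z\eta\,(\cdot)$.

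\begin{stat}{Lemma 4.1}
\begin{enumerate}
\item[(a)] For a coherent sheaf $\cF$ on $\cM^s_{X_n}$ with proper support,
$$\chi(\cF\otimes\cL^t)=\big\langle\ch(\varphi^*\cF)\,e^{\kappa\lambda}(\sqrt\beta/\sinh\sqrt\beta)^{2g-2}\big\rangle .$$
\item[(b)] Let $u,v,\Phi$ be power series in $\beta$ over a field of characteristic $0$, with $u(0)\neq0$. Then, with $\beta=y^2$ on the right,
$$\big\langle e^{u\lambda+v\gamma}\,\Phi\big\rangle=(-1)^g\Res_{y=0}\frac{(2u+vy^2)^g\,\Phi\,\coth(uy)}{2(2y)^{2g-2}}.$$
\end{enumerate}
\end{stat}

\begin{proof}
(a) The fibre of $\varphi$ over a stable bundle $E$ is the space of lines in $E_{x_0}$, and $\eta$ restricts to the class of the tautological line. So $-\eta$ has degree $1$ on the fibres. Now apply Riemann--Roch with supports \cite[Chapter 18]{Fu} on $\cM^s_{X_n}$ and pull back to $Z$.

(b) The defining sequence of $\cV$ shows that $\cV$ and $\cU$ have the same $\beta$ and $\gamma$, and that $\lambda_\cV=\lambda_\cU+\eta$. Moreover $\eta^2=\beta$, so the push-forward of $\eta e^{u\eta}$ to $\cN$ is $\cosh(u\sqrt\beta)$. For constant $u$ and $v$ the claim now follows from \eqref{thad}. The general case follows by Taylor expansion at $(u(0),v(0))$, since $\Phi$ is arbitrary.
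\end{proof}

In the ring $\QQ((h))[[y]]$ put
$$\rho_\pm=1-e^{-h\mp y},\quad a_\pm=\rho_\pm^{-1}-1,\quad\Pi=\rho_+\rho_-,\quad x=\tfrac12\log\frac{\rho_+}{\rho_-},\quad c=\frac{4a_+a_-}{a_++a_-}.$$
The series $\Pi$, $a_++a_-$, $c$ and $x/y$ are even in $y$, and $c-2x/y$ vanishes at $y=0$. We regard them as series in $\beta=y^2$.

\begin{stat}{Lemma 4.2}
The pull-back of $L\fV^*R\pi_{d*}\cO$ to $Z$ has Chern character
$$\Res_{h=0}\ \Pi^{g-1+d}(a_++a_-)^g\exp\Big(q\,\frac xy\,\lambda+q\,\frac{c-2x/y}{y^2}\,\gamma\Big).$$
\end{stat}

\begin{proof}
Over a quasi-compact open part of $\fM_X\times\Pic^d(X)$, represent $R\Gamma(E\otimes L^{-1})$ by a map of vector bundles $K^0\to K^1$. Then $\fP_d$ is the zero scheme of $\cO(-1)\to K^1$ on the bundle of lines in $K^0$. It has the expected dimension by Proposition 2.1. So $R\pi_{d*}\cO$ is the direct image of a Koszul complex, and this description commutes with every derived base change. By Grothendieck--Riemann--Roch its Chern character is
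$$\Res_{h=0}\int_{\Pic^d(X)}G(K^1-K^0),\qquad G(w)=1-e^{-h-w}.$$

Let $\theta'$ be the theta class of $\Pic^d(X)$ and $\mu$ the Poincar\'e class on $JX\times\Pic^d(X)$. The two roots of $E\otimes L^{-1}$ have $w=\pm y$, $b=\pm\delta-d$ and $\tau=\theta+\theta'\mp\mu$. By \eqref{mult} the integrand is
$$\Pi^{g-1+d}\,e^{-2\delta x}\exp\big((a_++a_-)(\theta+\theta')-(a_+-a_-)\mu\big).$$
We have $\int e^{a\theta'+b\mu}=a^ge^{-b^2\theta/a}$, so the integral is $\Pi^{g-1+d}(a_++a_-)^ge^{c\theta-2\delta x}$. By \eqref{subst} the exponent equals $(x/y)\lambda+(c-2x/y)\gamma/y^2$. Frobenius pull-back multiplies $\lambda$ and $\gamma$ by $q$.
\end{proof}

\begin{stat}{Proposition 4.3}
For all $n$ and $d$, the number $\chi_d$ is given by \eqref{main}.
\end{stat}

\begin{proof}
Apply Lemma 4.1 with $u=\kappa+qx/y$ and $vy^2=q(c-2x/y)$, so that $2u+vy^2=2\kappa+qc$. Using
$$\Pi\,a_+a_-=e^{-2h},\qquad\Pi\,(a_++a_-)=1-\Pi-e^{-2h},$$
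we obtain
$$\tilde\chi_d=2(-1)^g\Res_{h=0}\Res_{y=0}\ \Pi^{d-1}\Big(\frac\kappa2(1-\Pi)+\big(q-\frac\kappa2\big)e^{-2h}\Big)^g\frac{\coth(qx+\kappa y)}{\sinh^{2g-2}y}.$$
Put $z=y/h$. In $\QQ[[h,z]]$ the series $\Pi$ is divisible by $h^2$, while $x$ and $qx+\kappa y$ are unit multiples of $z$. So the integrand lies in $\QQ[[h,z]][1/hz]$, and the summation \eqref{invert} multiplies it by $(1-\Pi)^{-g}$.

The iterated residue is the residue in the coordinates $(h,z)$ of the integrand times $dh\wedge dy$. It is unchanged on passing to the coordinates $(y/x,x)$, which are unit multiples of $h$ and $z$. In those coordinates it is $\Res_{x=0}\Res_{y=0}$ of the coefficient of $dy\wedge dx$. The definition of $x$ gives
$$e^{-h}=\frac{\sinh x}{\sinh(x+y)},\qquad\Pi=\frac{\sinh^2y}{\sinh^2(x+y)},\qquad\frac{e^{-2h}}{1-\Pi}=\frac{\sinh x}{\sinh(x+2y)},$$
$$dh\wedge dy=\frac{\sinh y}{\sinh x\,\sinh(x+y)}\,dy\wedge dx .$$
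We arrive at \eqref{main} with hyperbolic functions, and with the factor $2(-1)^g$ in place of $-2$. Replacing $(x,y)$ by $(ix,iy)$ gives the trigonometric form and a factor $(-1)^{g-1}$.
\end{proof}

\sect{\S 5 Proof of Theorems 1 and 2.}

The equality $\cB=\cB_1$ is Corollary 2.2. Assume that $d=1$, or that $n=1$ and $d\leq g-1$. By Lemmas 3.1 and 3.2, the codimension of $\cB_d$ in $\cM^s_{X_n}$ is at least $g-1+2d$.

Let $E\in\cB_d$. In a smooth chart at $F^*E$, the local ring of $\fU_d$ has a minimal free resolution of length $g-1+2d$, by Proposition 2.1 (b). Its pull-back to a smooth chart at $E$ is exact outside $\cB_d$. By the acyclicity lemma of Peskine and Szpiro it is again a resolution, and it is clearly minimal. Hence $\cB_d$ is Cohen--Macaulay of pure dimension $2g-2-2d$, and
$$L\fV^*\cO_{\fU_d}=\cO_{\cB_d}$$
on the semistable locus. Theorem 2 now follows from Proposition 4.3. Moreover $\cB_d$ has the same Betti numbers at $E$ as $\fU_d$ has at $F^*E$. By Proposition 2.1 (b), it is therefore a local complete intersection at $E$ if $E\notin\cB_{d+1}$, and it is not Gorenstein there otherwise.

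For $n=1$ and $d=g-1$ the pole in $y$ in \eqref{main} is simple. By the residue theorem the length of $\cB_{g-1}$ is
$$-2p^g\Res_{x=0}\frac{\cot(px)}{\sin^{2g-2}x}=2p^{g-1}\sum_{j=1}^{p-1}\sin^{2-2g}\Big(\frac{\pi j}p\Big)>0 .$$
So for $n=1$ the stratum $\cB_d$ is non-empty exactly when $d\leq g-1$. For $n\geq2$, any semistable bundle destabilized by $X_{n-1}\to X_n$ lies in $\cB_p\subset\cB_2$. Thus $\cB_1$ is never empty, and $\cB_2$ is empty exactly when $g=2$ and $n=1$. \qed

\sect{\S 6 The base points in genus 2.}

Let $g=2$. The theta map identifies $(\cM_X,\cL)$ with $(\PP^3,\cO(1))$. This theorem of Narasimhan and Ramanan holds for every $p$: the map is a morphism by Proposition 2.1 (c), it is finite because $\cL$ is ample, and its degree is $\langle\lambda^3\rangle=1$ by Lemma 4.1 (b). So $V^n$ is given by four forms $f_0,\dots,f_3\in S$ of degree $q$.

\begin{stat}{Lemma 6.1}
There is no non-zero relation $\sum a_if_i=0$ with $\deg a_i<q$.
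\end{stat}

\begin{proof}
Let $j:JX\to\cM_X$ be the map $Q\mapsto[Q\oplus Q^{-1}]$, and let $j_n$ be its analogue for $X_n$. Let $\Theta$ be a theta line bundle on $JX$. The bundle $\Lambda=j^*\cO(1)$ is algebraically equivalent to $\Theta^2$. The sections $j^*\vartheta_\xi$ are products of two translates of the theta function, so they span $H^0(\Lambda)$ by the theorem of \cite{PP} quoted in \S1. Thus $H^0(\cO(1))\cong H^0(\Lambda)$.

For general $\alpha\in\Pic^0(JX)$ the multiplication map
\begin{equation}\label{multmap}
H^0(\Lambda)\otimes H^0(\Lambda\otimes\alpha)\to H^0(\Lambda^2\otimes\alpha)
\end{equation}
is bijective. This is classical (see \cite{Ke}); we include an argument valid for all $p$. On $JX\times JX$, with coordinates $(x,y)$, consider the line bundle $(x+y)^*\Lambda\otimes y^*\Lambda$. Let $\cE$ be its direct image on the first factor. The maps \eqref{multmap} are the evaluation maps of $H^0(\cE)=H^0(\Lambda)^{\otimes2}$. The line bundle is algebraically equivalent to $x^*\Theta\otimes(x+2y)^*\Theta$. Translating by the points $(2z,-z)$ shows that $\cE\otimes\Theta^{-1}$ is translation invariant. Such a bundle is an iterated extension of elements of $\Pic^0$ \cite[Theorem 4.17]{Mu}. So $\cE$ is an iterated extension of translates of $\Theta$, and is generically generated by its sections. Both sides of \eqref{multmap} have dimension $16$, which proves the claim.

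Let $M$ be the kernel of $H^0(\Lambda)\otimes\cO\to\Lambda$. We have shown that $H^0(M\otimes\Lambda\otimes\alpha)=0$ for general $\alpha$. Let $v:JX_n\to JX$ be the isogeny $Q\mapsto F^*Q$. The bundle $v_*\cO$ is translation invariant, so we also have $H^0(v^*(M\otimes\Lambda\otimes\alpha))=0$ for general $\alpha$. Note that $V^n\circ j_n=j\circ v$ and $v^*\Lambda=j_n^*\cO(q)$.

Suppose there is a non-zero relation of degree $s<q$, with $s$ minimal. It restricts to a section of $v^*M\otimes j_n^*\cO(s)$. Multiplying by a non-zero section of the ample line bundle $j_n^*\cO(q-s)\otimes v^*\alpha$, we see that this restriction is zero. So all the $a_i$ are divisible by the equation of the surface $j_n(JX_n)$, contradicting minimality.
\end{proof}

{\bf Proof of Theorem 3.} The Koszul complex of $f_0,\dots,f_3$ on $\PP^3$ is exact outside the finite scheme $\cB$, so its homology sheaves have no higher cohomology. Hypercohomology and Serre duality then identify $H^1(\cI_\cB(t))^*$ with the middle homology of the Koszul complex
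$$S_{2q-t-4}^{\,6}\to S_{3q-t-4}^{\,4}\to S_{4q-t-4}.$$
By Lemma 6.1 this vanishes for $t\geq2q-3$. Hence $I$ is $(2q-2)$-regular. Put $J=(f_0,\dots,f_3)\subset I$. By Theorem 2 and Lemma 6.1,
$$\dim(S/I)_{2q-3}=\frac23q(q^2-1)=\binom{2q}3-4\binom q3=\dim(S/J)_{2q-3}.$$

We claim that $I_t=J_t$ for all $t\leq2q-3$, and argue by descending induction. Let $t<2q-3$ and $u\in I_t$. For the coordinates $z_0,\dots,z_3$ write $z_iu=\sum_ja_{ij}f_j$. Lemma 6.1 gives $z_{i'}a_{ij}=z_ia_{i'j}$ for all $i,i',j$. Hence $a_{ij}=z_ib_j$ for some forms $b_j$, and $u=\sum b_jf_j$.

Thus $S(-q)^4\to I$ is bijective in degrees at most $2q-3$ and injective in degrees at most $2q-1$. So, apart from the four generators $f_j$, the space $\mathrm{Tor}_i^S(I,k)$ lives in degrees at least $2q-2+i$. By regularity it lives exactly in that degree. Since $I$ has projective dimension $2$, its minimal resolution is
$$0\to S(-2q)^c\to S(1-2q)^b\to S(-q)^4\oplus S(2-2q)^a\to I\to0 .$$
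As $\dim S/I=1$, the polynomial $1-4T^q-aT^{2q-2}+bT^{2q-1}-cT^{2q}$ is divisible by $(1-T)^3$. This forces $a=q$, $b=4q$ and $c=3q-3$. \qed

\sect{\S 7 Remarks and open questions.}

\begin{enumerate}
\item The hypothesis on $(d,n)$ in Theorem 1 cannot be weakened. If $n\geq2$ and $2\leq d\leq g-1$, then $\cB_d$ contains the stratum of index $\lceil d/p\rceil$ for the map $X_{n-1}\to X_n$, whose dimension exceeds $2g-2-2d$. Formula \eqref{main} still computes the Euler characteristic of the derived pull-back, by Proposition 4.3.

\medskip

\item If $g=2$ and $q\geq3$, Theorem 3 shows that the $f_i$ span all forms of degree $q$ vanishing on $\cB$. So the scheme $\cB$ determines $V^n$ up to a projective transformation of the target.

\medskip

\item For $g\geq3$ we obtain only the Euler characteristic of $\cL^t$ on $\cB$. Are the dimensions of the individual cohomology groups also independent of the curve?

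\medskip

\item The description by secant varieties is particular to rank $2$, and we have no result for bundles of higher rank. Is the Hilbert polynomial of the Frobenius-destabilized locus independent of the curve in that case too?
\end{enumerate}

\end{document}
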